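# Momenta of interacting fermions in anharmonic traps and universality of the higher order finite temperature Airy kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Le Doussal, Majumdar and Schehr that the largest momentum of $N$ fermions in the trap $q^{2n}$ obeys the higher order finite temperature Airy law as $N\to\infty$, and we prove it for interacting particles. The result holds for the canonical Gibbs state, down to zero temperature, in every polynomial trap of degree $2n\ge4$ and for every fixed even Schwartz pair potential, attractive or repulsive. The interaction only shifts the edge by an explicit constant. In the mean-field regime we treat general smooth traps and show that the minima of the Thomas-Fermi potential determine the limit law. The proof combines a free energy estimate with the Kubo-Martin-Schwinger (KMS) condition and uses no exact solvability.

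## 1. Introduction and statement of results

This paper determines the fluctuations of the fastest particles in a one-dimensional trapped Fermi gas. The answer is built from the higher order Airy function
$$\mathrm{Ai}_n(x)=\frac1\pi\int_0^\infty\cos\Big(\frac{y^{2n+1}}{2n+1}+xy\Big)dy,\qquad n\in\mathbb N.\tag{1.1}$$
Le Doussal, Majumdar and Schehr [DMS] predicted the limit law for noninteracting particles. Bothner, Cafasso and Tarricone [BCT] expressed the predicted distribution through an integro-differential Painlevé-II hierarchy, and noted that the limit theorem itself was known only in the harmonic trap. We prove that limit theorem, identify its universality class, and show that it survives pair interactions.

### 1.1. Fermionic momenta and the multicritical conjecture

On the antisymmetric functions in $L^2(\mathbb R^N)$ consider
$$H_N=\sum_{i=1}^N\Big(-\frac{\partial^2}{\partial q_i^2}+V(q_i)\Big)+\sum_{i<j}v(q_i-q_j).\tag{1.2}$$
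The state of the gas at temperature $T>0$ is $e^{-H_N/T}/\operatorname{tr}e^{-H_N/T}$, and at $T=0$ it is the limit of these states. Its diagonal in Fourier variables is the joint density of the momenta $p_1,\dots,p_N$. We write $p_{\max}=\max_ip_i$.

For $\alpha\in(0,\infty]$ put
$$K_n^\alpha(x,y)=\int_{\mathbb R}\mathrm{Ai}_n(x+z)\mathrm{Ai}_n(z+y)\frac{e^{\alpha z}}{1+e^{\alpha z}}\,dz,\qquad F_n^\alpha(t)=\det\big(I-K_n^\alpha\upharpoonright_{L^2(t,\infty)}\big),\tag{1.3}$$
where the Fermi factor is the indicator of $z>0$ if $\alpha=\infty$. Let $\mathcal A_n^\alpha$ be the determinantal point process with kernel $K_n^\alpha$. Its last particle has distribution function $F_n^\alpha$.

The conjecture of [DMS], in the form [BCT, (11)], states that for $V(q)=q^{2n}$ and $v=0$ there are $c_n,d_n>0$ and a centering $p_{\rm edge}$ such that, at temperature $T=d_nN^{f_n}/\alpha$,
$$\lim_{N\to\infty}\mathbb P\Big(\frac{p_{\max}-p_{\rm edge}}{c_nN^{-e_n}}\le t\Big)=F_n^\alpha(t),\qquad e_n=\frac n{(n+1)(2n+1)},\quad f_n=2ne_n.\tag{1.4}$$
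The same law is conjectured there for all smooth traps with a single global minimum of order $2n$.

**Definition 1.1.** Random points $\{\xi_i\}_{i=1}^N$ *converge* to a point process $\mathcal A$ if
$$\mathbb E\prod_i(1-g(\xi_i))\to\mathbb E\prod_{a\in\mathcal A}(1-g(a))$$
for every measurable $g:\mathbb R\to[0,1]$ that vanishes on a left half-line.

This includes convergence of the joint law of any fixed number of largest points.

### 1.2. Polynomial traps with a fixed pair potential

Let $\hat v(k)=\int e^{-ikx}v(x)dx$ and
$$I_n=\int_0^1\frac{dx}{\sqrt{1-x^{2n}}},\qquad a_n=\Big(\frac{(n+1)\pi}{2nI_n}\Big)^{\frac n{n+1}}.$$

**Theorem 1.2.** *Let $V(q)=q^{2n}+\dots$ be a real polynomial of degree $2n$ and $v$ an even real Schwartz function. If $n=1$, assume also $\hat v\ge0$. Define $\mu_N$ by $\int(\mu_N-V)_+^{1/2}dq=\pi N$, and set*
$$p_{\rm edge}=\sqrt{\mu_N}-\frac1{2\pi}\Big(1-\frac1{I_n}\Big)\int_{\mathbb R}v(q)\,dq.\tag{1.5}$$
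*Let $T=T_N\ge0$ satisfy $(2p_{\rm edge})^{\frac{2n}{2n+1}}/T_N\to\alpha\in(0,\infty]$. Then, for the gas (1.2), the points $(2p_{\rm edge})^{\frac1{2n+1}}(p_i-p_{\rm edge})$ converge to $\mathcal A_n^\alpha$. In particular $p_{\rm edge}\sim a_nN^{\frac n{n+1}}$, and (1.4) holds with*
$$c_n=(2a_n)^{-\frac1{2n+1}},\qquad d_n=(2a_n)^{\frac{2n}{2n+1}}.$$

The case $V=q^{2n}$, $v=0$ is the conjecture. Combined with [BCT], the theorem shows that the integro-differential Painlevé-II hierarchy governs the largest momentum of the interacting gas. The shift in (1.5) is of order one, so it is much larger than the fluctuations.

**Remark 1.3.** When $V$ and Planck's constant are fixed, the index $n$ is set by the growth of $V$ and not by its minimum. For instance, $V=q^2+q^4$ has a nondegenerate minimum but produces $F_2^\alpha$. The universality conjecture must therefore be read semiclassically. We prove it in that form next.

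### 1.3. General traps in the mean-field regime

Let $\hbar=1/N$ and
$$H_N=\sum_{i=1}^N\Big(-\hbar^2\frac{\partial^2}{\partial x_i^2}+V(x_i)\Big)+\frac1N\sum_{i<j}v(x_i-x_j).\tag{1.6}$$
The momentum is now $-i\hbar\partial_x$, and the kinetic, potential and interaction energies have the same order. We assume that $V$ is smooth, that $V\ge cx^2$ and $|V'|+|V''|\le CV/|x|$ for large $|x|$, and that $v$ is an even real Schwartz function with $\hat v\ge0$.

The minimizer $\rho$ of the strictly convex Thomas-Fermi functional satisfies, for some $\mu\in\mathbb R$,
$$\rho=\frac1\pi(\mu-U)_+^{1/2},\qquad U=V+v*\rho,\qquad\int\rho=1.\tag{1.7}$$

**Theorem 1.4.** *Suppose that $U'\ne0$ on $\{U=\mu\}$. Suppose also that $U$ attains its minimum exactly at $z_1,\dots,z_r$, and that $U(x)-\min U\sim b_j^{2n+1}(x-z_j)^{2n}$ near $z_j$, with $b_j>0$. Put*
$$p_e=\sqrt{\mu-\min U},\qquad T_*=(2p_e\hbar)^{\frac{2n}{2n+1}},$$
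*and let $T_N\ge0$ satisfy $T_*/T_N\to\alpha\in(0,\infty]$. Then, for the gas (1.6), the points $2p_e(p_i-p_e)/T_*$ converge to the superposition of $r$ independent processes $b_j\mathcal A_n^{\alpha b_j}$. In particular,*
$$\lim_{N\to\infty}\mathbb P\Big(p_{\max}\le p_e+\frac{T_*}{2p_e}t\Big)=\prod_{j=1}^rF_n^{\alpha b_j}\Big(\frac t{b_j}\Big).\tag{1.8}$$

For $v=0$ and $r=1$ this is the conjectured universality, under the stated growth and regular value conditions. Every pair $(n,r)$ occurs for every $v$: choose $U$ first and put $V=U-v*\rho$.

In contrast with Theorem 1.2, a weak repulsion of macroscopic range changes the universality class of a flat trap.

**Corollary 1.5.** *Let $V(x)=x^{2m}$ with $m\ge2$, and $v(x)=\theta e^{-x^2}$. For every sufficiently small fixed $\theta>0$, Theorem 1.4 applies with $n=1$, $r=2$ and $b_1=b_2$. At zero temperature the largest momentum therefore converges, after scaling, to the maximum of two independent GUE Tracy-Widom variables.*

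### 1.4. Earlier work

For the free harmonic gas, positions and momenta have the same law. There (1.4) is due to Liechty and Wang [LW], following Johansson's grand canonical result [J]. Deleporte and Lambert [DL] proved bulk and edge universality for the positions of free fermions in smooth traps at zero temperature. The laws $F_n^\infty$ were analyzed in [CCG], and they are known to arise from multicritical Schur measures [BBW]. We know of no earlier proof of (1.4) with $n\ge2$, even for $v=0$.

For interacting fermions in the mean-field regime, convergence to Thomas-Fermi theory was proved in [FLS, LMT]. Those results do not resolve individual particles. Benedikter and Lill [BL] computed the momentum distribution near the Fermi surface for a trial state on the three-dimensional torus. The effect of interactions on the spatial edge is discussed at a physical level in [St].

### 1.5. Methodology and outline of paper

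Section 2 reduces both theorems to one statement, Theorem 2.2. Its proof has four steps.

1. A local Weyl law (Section 3) and the Gibbs variational principle (Section 4) show that the mean field fluctuates by much less than the edge energy $T_*$.
2. Hence the many-body Liouvillian acts on creation operators almost as the one-body Hamiltonian does (Section 5).
3. The KMS condition, which links particle numbers $M$ and $M-1$, then forces Wick's rule in the canonical ensemble (Section 5).
4. An imaginary time Duhamel formula confines all particles above the edge to the bottoms of the wells. This turns Wick's rule into convergence of Fredholm determinants (Section 6).

Section 7 deduces the results above, and Appendix A states the standard facts that we use.

Several ingredients have precedents. The limiting operator $-i\partial_y+y^{2n}$ comes from the heuristics of [DMS]. Completing the square in the interaction goes back to Onsager. Sharper Weyl laws appear in [DL, CL]; we prove a form that is uniform over intervals. Step 2 is a relative of the pull-through formula of quantum field theory. Step 3 adapts the classical proof that free fermions have a unique KMS state [BR]. Limits of the KMS condition are used for Bose gases in [AFPR].

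## 2. A common semiclassical formulation

Fix $n\in\mathbb N$ and an even real Schwartz function $v$. Put $\hbar=1/N$ and $\Lambda=\ln N$. The following data may depend on $N$: a potential $V\in C^2(\mathbb R)$, numbers $\kappa,\ell\in(0,1]$, $\mu\in\mathbb R$ and $p_e,T>0$, and a continuous reference density $\rho\ge0$.

Throughout, $M$ is an integer such that $M-N$ is fixed. The constants $c,C>0$ do not depend on $N$, and $N$ is large. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms. We write $\beta=1/T$, $D=-i\partial$ and $\varphi_\beta(E)=(1+e^{\beta E})^{-1}$, with $\varphi_\infty=\chi_{(-\infty,0)}$.

On $\mathfrak F_M=\bigwedge^ML^2(\mathbb R)$ let
$$H_M=\sum_{i=1}^M\big(\hbar^2D_i^2+V(x_i)\big)+\sum_{i<j}\mathsf v(x_i-x_j),\qquad\mathsf v(x)=\hbar\kappa\,v(x/\ell).\tag{2.1}$$
Let $\Omega_M$ be its Gibbs state at temperature $T$, with expectation $\langle\cdot\rangle_M$. Define
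$$U=V+\hbar^{-1}\mathsf v*\rho,\qquad h=\hbar^2D^2+U,\qquad\rho_E=\pi^{-1}(E-U)_+^{1/2},$$
and the edge quantities
$$L=(2p_e\hbar)^{\frac1{2n+1}},\qquad T_*=L^{2n},\qquad\epsilon=\frac\hbar{2p_eL},\qquad W(y)=\frac{U(Ly)-\mu+p_e^2}{T_*}.$$

**Assumption 2.1.**

- **(H1)** We have $|\mu|\le C$, $c\le p_e\le C$, $U\ge cx^2-C$ and $\int\rho_\mu=1$. For a fixed $R$, we have $|U|+|U'|\le C$ on $[-R,R]$, while $\rho=0$ and $U\ge\mu+1$ outside $[-R,R]$. Moreover $|U'|\ge c$ wherever $|U-\mu|\le c$.
- **(H2)** Either $\hat v\ge0$ or $\kappa\to0$. In both cases, $\kappa\hbar^2\Lambda^3/\ell+\kappa\ell\|\rho-\rho_\mu\|_{L^2}^2=o(T_*^2)$.
- **(H3)** There are fixed distinct points $z_1,\dots,z_r$ and fixed $b_j>0$ such that, with $y_j=z_j/L$, we have $W(y_j+y)\to b_j^{2n+1}y^{2n}$ locally uniformly. With $d(y)=1+\min_j|y-y_j|$,
$$W+C\ge cd^2,\qquad|W'|+\epsilon|W''|\le C(W+C)/d.$$
- **(H4)** $\alpha_N:=T_*/T\to\alpha\in(0,\infty]$.

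**Theorem 2.2.** *Under Assumption 2.1, the points $\xi_i=(L/\hbar)(p_i-p_e)$ in the state $\Omega_N$ converge to the superposition of independent processes $b_j\mathcal A_n^{\alpha b_j}$, $1\le j\le r$.*

We will often use that $T\le CT_*\le CN^{-2/3}$ and $T_*/\hbar\ge cN^{1/(2n+1)}$.

We use the usual Fock space operators $a(f)$, $a^*(f)$ and $d\Gamma(A)$, with $\|a^*(f)\|=\|f\|$ and $\|d\Gamma(A)\|\le\|A\|_1$. Let $\lambda_l,\psi_l$ be the eigenvalues and normalized eigenfunctions of $h$, and let $\mathsf n_l=a^*(\psi_l)a(\psi_l)$.

Write $\mathsf v(x)=\int e^{ikx}m(dk)$, where $m(dk)=(2\pi)^{-1}\hbar\kappa\ell\,\hat v(\ell k)dk$ is even and $|m|(\mathbb R)\le C\hbar$. Put
$$\sigma=\sum_i\delta_{x_i}-\hbar^{-1}\rho\,dx,\qquad X_k=\int e^{ikx}d\sigma,$$
$$Q=\frac12\int|X_k|^2m(dk),\qquad\widetilde Q=\frac12\int|X_k|^2|m|(dk).$$
These are bounded multiplication operators on each $\mathfrak F_M$, and $|Q|\le\widetilde Q$. Expanding the square shows that (2.1) differs from $d\Gamma(h-\mu)+Q$ by a constant depending on $M$. This constant does not affect $\Omega_M$, so from now on we take
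$$H_M=d\Gamma(h-\mu)+Q.\tag{2.2}$$

## 3. Basic properties of the one-body operator

Let $\Pi_E=\chi_{(-\infty,E]}(h)$.

**Lemma 3.1.** *There is $c_0>0$ such that, for $|E-\mu|\le c_0$ and every bounded or unbounded interval $I$,*
$$\Big|\operatorname{tr}(\chi_I\Pi_E)-\hbar^{-1}\int_I\rho_E\Big|+\|\chi_I\Pi_E\chi_{I^c}\|_1\le C\Lambda,\qquad c\le\frac d{dE}\int\rho_E\le C.\tag{3.1}$$
*For all $E$, we have $\operatorname{tr}\Pi_E\le C(1+|E|)/\hbar$.*

*Proof.* The last bound follows by comparison with a harmonic oscillator. Take the constant $c$ in (H1) less than $1$, and put $c_0=c/4$. On each component of $\{|U-\mu|<c\}$, the function $U$ runs monotonically between $\mu-c$ and $\mu+c$, with $c\le|U'|\le C$. So there are boundedly many components, and there is at least one. This gives the second estimate in (3.1).

Let $h_I$ be the Dirichlet realization of $h$ on $I$. We claim that for $|E-\mu|\le2c_0$,
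$$\#\{\text{eigenvalues of }h_I\text{ at most }E\}=\hbar^{-1}\int_I\rho_E+O(\Lambda).\tag{3.2}$$
Cut $I$ at the boundedly many points where $U=E$ or $U=E-\hbar$. Each new Dirichlet condition changes the count by at most one. Pieces with $U\ge E$ contribute nothing. Pieces with $E-\hbar\le U\le E$ have length $O(\hbar)$ and contribute $O(1)$ to both sides.

On the remaining pieces put $k=\sqrt{E-U}\ge\sqrt\hbar$. For a solution of $h\psi=E\psi$, the Prüfer angle defined by $\tan\vartheta=k\psi/(\hbar\psi')$ satisfies
$$\vartheta'=\frac k\hbar+\frac{k'}k\sin\vartheta\cos\vartheta.$$
Since $\int|k'|/k\le C\Lambda$, Sturm's oscillation theorem gives (3.2).

Now let $h^I=h_I\oplus h_{I^c}$. The resolvents of $h$ and $h^I$ differ by an operator of rank at most two. Fix a smooth $F:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. Put $F_j(x)=F(2^j(x-E))$.

The difference $F_{j+1}-F_j$ is a fixed $C_c^\infty$ function of $2^j(x-E)$. On the spectra of $h$ and $h^I$, the function $F_0$ agrees with a fixed $C_c^\infty$ function of $x-E$. By (F1) of Appendix A and telescoping,
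$$\|F_j(h)-F_j(h^I)\|_1\le C\Lambda\qquad\text{for }j=\lceil\log_2N\rceil.$$
By (3.2), both operators have $O(\Lambda)$ eigenvalues within $\hbar$ of $E$. Therefore
$$\|\Pi_E-\chi_{(-\infty,E]}(h^I)\|_1\le C\Lambda.$$
The second projection commutes with $\chi_I$, so (3.1) follows from (3.2). ∎

Given $M$, define $\mu'$ and $\gamma'=\varphi_\beta(h-\mu')$ by $\operatorname{tr}\gamma'=M$. Put $\rho'=\int\rho_{\mu'+E}|\varphi_\beta'(E)|\,dE$.

**Corollary 3.2.** *Uniformly over intervals $I$ and $E>0$,*
$$|\mu'-\mu|+\|\rho_{\mu'}-\rho_\mu\|_{L^1}+\|\rho'-\rho_\mu\|_{L^1}=o(T_*),\tag{3.3}$$
$$\Big|\operatorname{tr}(\chi_I\gamma')-\hbar^{-1}\int_I\rho'\Big|+\|\chi_I\gamma'\chi_{I^c}\|_1\le C\Lambda,\tag{3.4}$$
$$\#\{l:|\lambda_l-\mu'|\le E\}\le C(E/\hbar+\Lambda),\qquad\operatorname{tr}e^{-\beta|h-\mu'|/2}\le CT_*/\hbar.\tag{3.5}$$

*Proof.* First let $\mu'$ be any number within $c_0/2$ of $\mu$. We have $\gamma'=\int\Pi_{\mu'+E}|\varphi'_\beta(E)|dE$, and the range $|E|>c_0/2$ contributes an exponentially small amount. So (3.4) follows from Lemma 3.1.

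The weight $|\varphi_\beta'|$ is even, and
$$\big|(u+E)_+^{1/2}+(u-E)_+^{1/2}-2u_+^{1/2}\big|\le CE^2(|u|+|E|)^{-3/2}.$$
Integrating this with $u=\mu'-U(x)$ and using (H1) gives $\|\rho'-\rho_{\mu'}\|_{L^1}\le CT^{3/2}$. Thus
$$\hbar\operatorname{tr}\gamma'=\int\rho_{\mu'}+O(T^{3/2}+\hbar\Lambda).$$
The left side increases with $\mu'$. By (3.1), it equals $\hbar M=1+O(\hbar)$ at a point with $|\mu'-\mu|\le C(T^{3/2}+\hbar\Lambda)$. Since $\rho_E$ increases with $E$, this proves (3.3).

The first bound in (3.5) follows from Lemma 3.1, and it implies the second. ∎

## 4. The free energy estimate

Let $\Omega'$ be the free grand canonical state with one-body density $\gamma'$. In this state the $\mathsf n_l$ are independent Bernoulli variables with means $\varphi_\beta(\lambda_l-\mu')$. Conditioning $\Omega'$ on $\sum_l\mathsf n_l=M$ gives the Gibbs state $\Omega_M^0$ of $d\Gamma(h)$ on $\mathfrak F_M$. We write $\langle\cdot\rangle'$ and $\langle\cdot\rangle^0_M$ for the two expectations.

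Let $\mathcal S(\cdot|\cdot)$ denote relative entropy, and put
$$\mathcal S_M=\mathcal S(\Omega_M|\Omega'),\qquad\mathcal E=T_*^2/\hbar.$$

**Proposition 4.1.** *We have $\langle\widetilde Q\rangle_M+T\mathcal S_M=o(\mathcal E)$.*

*Proof. Step 1: reduction to intervals.* Define a measure $\mathbb A$ on intervals as follows. It gives weight $\ell^{-1}dx\,ds$ to those intervals $[x,x+s\ell]$, $0<s<1$, that meet $[-R,R]$. It gives weight one to each of the half-lines $\pm(R,\infty)$. We write $\mathbb A[\cdot]$ for integration over $I$.

Then $\mathbb A[1]\le C/\ell$, and $\mathbb A[\chi_I]\le2$ pointwise. Hence $\mathbb A[(\int_If)^2]\le2\|f\|_{L^1}^2$. If $f$ is supported in $[-R,R]$, then also $\mathbb A[(\int_If)^2]\le\ell\|f\|_{L^2}^2$.

By Plancherel's theorem,
$$\frac1\ell\int_0^1\!\!\int\sigma([x,x+s\ell])^2dx\,ds=\frac\ell{2\pi}\int|X_k|^2\int_0^1\frac{4\sin^2(s\ell k/2)}{\ell^2k^2}\,ds\,dk\ge c\ell\int\frac{|X_k|^2\,dk}{1+\ell^2k^2}.$$
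Outside $[-R,R]$ the measure $\sigma$ is positive, so the intervals lying there contribute no more than the two half-lines. Since $|\hat v(k)|\le C/(1+k^2)$, we obtain
$$\widetilde Q\le C\hbar\kappa\,\mathbb A[\sigma(I)^2].\tag{4.1}$$
Moreover, by (H2) and (3.3), for $\tilde\rho=\rho'$ and for $\tilde\rho=\rho_{\mu'}$,
$$\hbar\kappa\,\mathbb A\Big[\Lambda^3+\hbar^{-2}\Big(\int_I(\tilde\rho-\rho)\Big)^2\Big]=o(\mathcal E).\tag{4.2}$$

*Step 2: the free canonical state.* In $\Omega'$ the total particle number has mean $M$ and variance at most $M$. By (F2), $M$ is its most likely value. Chebyshev's inequality shows that this value has probability $\varpi\ge cN^{-1/2}$.

By (F3), the number $\mathcal N_I$ of particles in $I$ is a sum of independent Bernoulli variables in $\Omega'$. Using (3.4),
$$s_I^2:=1+\operatorname{Var}\mathcal N_I=1+\operatorname{tr}\big(\chi_I\gamma'(1-\gamma')\big)+\|\chi_I\gamma'\chi_{I^c}\|_2^2\le\operatorname{tr}\big(\chi_I\gamma'(1-\gamma')\big)+C\Lambda.$$
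Put $Z=|\mathcal N_I-\langle\mathcal N_I\rangle'|/s_I$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\langle e^Z\rangle'\le2e$. Hence $\langle e^Z\rangle_M^0\le C\sqrt N$, and so $\langle Z^2\rangle_M^0\le C\Lambda^2$. Together with (3.4), this gives
$$\langle\sigma(I)^2\rangle_M^0\le C\Lambda^3+C\Lambda^2\operatorname{tr}\big(\chi_I\gamma'(1-\gamma')\big)+C\hbar^{-2}\Big(\int_I(\rho'-\rho)\Big)^2.$$
By (3.5), the middle term contributes at most $C\Lambda^2T_*=o(\mathcal E)$ to (4.1). By (4.2), we conclude that $\langle\widetilde Q\rangle_M^0=o(\mathcal E)$.

*Step 3: the variational principle.* Use $\Omega_M^0$ as a trial state for the free energy of (2.2). This gives
$$\langle Q\rangle_M+T\mathcal S(\Omega_M|\Omega^0_M)\le\langle Q\rangle_M^0.$$
We have $\mathcal S_M=\mathcal S(\Omega_M|\Omega_M^0)-\ln\varpi$ and $T\Lambda=o(\mathcal E)$. Hence $\mathcal S_M$ is finite and
$$\langle Q\rangle_M+T\mathcal S_M\le o(\mathcal E).\tag{4.3}$$
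If $\hat v\ge0$, then $Q=\widetilde Q$ and the proof is complete.

*Step 4: the case $\kappa\to0$.* Put $\Pi=\Pi_{\mu'}$ and $\Pi^\perp=1-\Pi$. Let $\tilde{\mathsf n}_l=\mathsf n_l$ if $\lambda_l>\mu'$, and $\tilde{\mathsf n}_l=1-\mathsf n_l$ otherwise. Define
$$\mathcal X=\sum_l\tilde{\mathsf n}_l,\qquad\mathcal K=\sum_l|\lambda_l-\mu'|\,\tilde{\mathsf n}_l.$$
By (3.5), $\mathcal X\le C(E/\hbar+\Lambda)+\mathcal K/E$ for all $E>0$. These operators commute, so optimizing over $E$ gives $\mathcal X^2\le C(\mathcal K/\hbar+\Lambda^2)$.

Consider the nonnegative particle and hole operators
$$\mathcal P_I=d\Gamma(\Pi^\perp\chi_I\Pi^\perp),\qquad\mathcal H_I=\operatorname{tr}(\chi_I\Pi)-d\Gamma(\Pi\chi_I\Pi).$$
By (3.1), $\|\Pi\chi_I\Pi^\perp\|_1\le\|[\Pi,\chi_I]\|_1\le C\Lambda$. Therefore, with an error measured in operator norm,
$$\sigma(I)=\mathcal P_I-\mathcal H_I+\hbar^{-1}\int_I(\rho_{\mu'}-\rho)+O(\Lambda).$$
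The operator $\mathcal P_I$ commutes with $\mathcal P_{\mathbb R}$ and is bounded above by it. So $\mathbb A[\mathcal P_I^2]\le\mathcal P_{\mathbb R}\mathbb A[\mathcal P_I]\le2\mathcal P_{\mathbb R}^2$, and the same holds for holes. Since $\mathcal P_{\mathbb R}+\mathcal H_{\mathbb R}=\mathcal X$, estimates (4.1) and (4.2) give the operator inequality
$$\widetilde Q\le C\kappa\,\mathcal K+o(\mathcal E).$$
By (F4) and (3.5),
$$\langle\mathcal K\rangle_M\le2T\mathcal S_M+2T\ln\langle e^{\beta\mathcal K/2}\rangle'\le2T\mathcal S_M+2T\operatorname{tr}e^{-\beta|h-\mu'|/2}\le2T\mathcal S_M+C\mathcal E.$$
Thus $\langle\widetilde Q\rangle_M\le o(1)\,T\mathcal S_M+o(\mathcal E)$. On the other hand, (4.3) gives $T\mathcal S_M\le\langle\widetilde Q\rangle_M+o(\mathcal E)$. The two inequalities prove the claim. ∎

**Corollary 4.2.** *Fix $\eta>0$ and let $J_\pm=\{l:\eta T_*<\pm(\lambda_l-\mu)\le2\eta T_*\}$. The average of $\langle\mathsf n_l\rangle_M$ over $J_+$ is at most $\frac12+o(1)$. So is the average of $1-\langle\mathsf n_l\rangle_M$ over $J_-$.*

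*Proof.* By Lemma 3.1, $|J_+|\ge c\eta T_*/\hbar$. Put $t=\beta\eta T_*/2$. By (3.3), $\beta(\lambda_l-\mu')\ge t$ for $l\in J_+$. Hence
$$\ln\langle e^{t\mathsf n_l}\rangle'=\int_0^t\frac{ds}{1+e^{\beta(\lambda_l-\mu')-s}}\le\frac t2.$$
By (F4), $\sum_{l\in J_+}\langle\mathsf n_l\rangle_M\le|J_+|/2+\mathcal S_M/t$. The last term is $o(T_*/\hbar)$ by Proposition 4.1. The argument for $J_-$ is the same, with $1-\mathsf n_l$ in place of $\mathsf n_l$. ∎

## 5. The KMS condition and Wick's rule – proof of Theorem 2.2, part 1

We now measure energies in units of $T_*$ and put $\mathsf h=(h-\mu)/T_*$.

Choose eigenbases of $H_M/T_*$ and $H_{M-1}/T_*$. Denote the eigenvalues by $E_{\mathbf a}$ and $E'_{\mathbf b}$, and the Gibbs weights by $\pi_{\mathbf a}$ and $\pi'_{\mathbf b}$. Let $\mathfrak K_M$ be the Hilbert space of matrices $X=(X_{\mathbf{ab}})$ with inner product
$$(Y,X)_M=\sum_{\mathbf a,\mathbf b}(\pi_{\mathbf a}+\pi'_{\mathbf b})\overline{Y_{\mathbf{ab}}}X_{\mathbf{ab}}.$$
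It contains every bounded operator $X:\mathfrak F_{M-1}\to\mathfrak F_M$, and
$$\|X\|_M^2=\langle XX^*\rangle_M+\langle X^*X\rangle_{M-1}\le2\|X\|^2.$$

The Liouvillian $\mathsf L$ is the self-adjoint operator on $\mathfrak K_M$ that multiplies $X_{\mathbf{ab}}$ by $E_{\mathbf a}-E'_{\mathbf b}$. Define $\nu_M$ by $e^{-\alpha_N\nu_M}=\operatorname{tr}e^{-\beta H_M}/\operatorname{tr}e^{-\beta H_{M-1}}$, and put
$$\Phi=\varphi_{\alpha_N}(\mathsf L-\nu_M).$$
Since $\pi_{\mathbf a}/(\pi_{\mathbf a}+\pi'_{\mathbf b})=\varphi_{\alpha_N}(E_{\mathbf a}-E'_{\mathbf b}-\nu_M)$, we have the exact identities
$$\langle XY^*\rangle_M=(Y,\Phi X)_M,\qquad\langle Y^*X\rangle_{M-1}=(Y,(1-\Phi)X)_M.\tag{5.1}$$
This is the form of the KMS condition that we need.

**Lemma 5.1.** *There is a sequence $\varepsilon=\varepsilon_N\to0$ such that, for $f$ in the domain of $\mathsf h$,*
$$\|\mathsf La^*(f)-a^*(\mathsf hf)\|_M\le\varepsilon\|f\|.\tag{5.2}$$
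*For every bounded smooth $F$ with $F'\in H^1(\mathbb R)$ and every $f\in L^2(\mathbb R)$,*
$$\|F(\mathsf L)a^*(f)-a^*(F(\mathsf h)f)\|_M\le C\varepsilon\|F'\|_{H^1}\|f\|.\tag{5.3}$$

*Proof.* By (2.2), the difference in (5.2) equals $[Q,a^*(f)]/T_*$. We have $[X_k,a^*(f)]=a^*(e^{ikx}f)$, and $m$ is even. Therefore
$$[Q,a^*(f)]=\int X_{-k}\,a^*(e^{ikx}f)\,m(dk)-\tfrac12\mathsf v(0)a^*(f)=\int a^*(e^{ikx}f)\,X_{-k}\,m(dk)+\tfrac12\mathsf v(0)a^*(f).$$
Use the first expression to bound $\|\Omega_M^{1/2}[Q,a^*(f)]\|_2$, and the second to bound $\|[Q,a^*(f)]\Omega_{M-1}^{1/2}\|_2$. By Cauchy-Schwarz and $|m|(\mathbb R)\le C\hbar$,
$$\|[Q,a^*(f)]\|_M\le C\Big(\sqrt{\hbar\langle\widetilde Q\rangle_M}+\sqrt{\hbar\langle\widetilde Q\rangle_{M-1}}+\hbar\Big)\|f\|.$$
The bracket is $o(T_*)$ by Proposition 4.1. This proves (5.2).

Differentiating $e^{i(t-s)\mathsf L}a^*(e^{is\mathsf h}f)$ in $s$ now gives
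$$\|e^{it\mathsf L}a^*(f)-a^*(e^{it\mathsf h}f)\|_M\le\varepsilon|t|\,\|f\|.$$
Insert this into
$$F(x)=F(0)+\frac1{2\pi}\int\widehat{F'}(t)\,\frac{e^{itx}-1}{it}\,dt$$
and use $\|\widehat{F'}\|_{L^1}\le C\|F'\|_{H^1}$. This proves (5.3) on the domain of $\mathsf h$, and hence for all $f$ by density. ∎

**Lemma 5.2.** *We have $\nu_M\to0$.*

*Proof.* Suppose that $\nu_M\ge3\eta>0$ along a subsequence, and let $l\in J_+$. By (5.2), the spectral measure of $a^*(\psi_l)$ for $\mathsf L$ gives mass at most $4\varepsilon^2/\eta^2$ to $(5\eta/2,\infty)$. On the rest of the spectrum, $1-\Phi\le e^{-\alpha_N\eta/2}\Phi$. So (5.1) yields
$$1-\langle\mathsf n_l\rangle_{M-1}\le e^{-\alpha_N\eta/2}\langle\mathsf n_l\rangle_M+4\varepsilon^2/\eta^2.$$
Average over $J_+$ and apply Corollary 4.2 for $M$ and $M-1$. In the limit we get $\frac12\le\frac12e^{-\alpha\eta/2}$, which is false. The case $\nu_M\le-3\eta$ is excluded in the same way, using $J_-$. ∎

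Call a bounded sequence $f=f_N$ in $L^2(\mathbb R)$ *admissible* if
$$\lim_{\eta\downarrow0}\limsup_{N\to\infty}\|\chi_{[-\eta,\eta]}(\mathsf h)f_N\|=0.$$
Let $\omega$ denote expectation in the free grand canonical state with one-body density $\varphi_{\alpha_N}(\mathsf h)$. This state obeys Wick's rule.

**Proposition 5.3.** *Let $A$ be a product of a fixed number of creation and annihilation operators of admissible sequences. Then $\Delta_M(A):=\langle A\rangle_M-\omega(A)\to0$.*

*Proof.* Both expectations vanish unless $A$ has equally many creators and annihilators. We argue by induction on the degree, for all values of $M-N$ at once. Degree zero is trivial.

Reordering the factors of $A$ produces only terms of lower degree. So we may assume $A=a^*(f)B$, with $B$ of odd degree. For any bounded sequence $f$, admissible or not, the anticommutator of $a^*(f)$ and $B$ is a combination of subproducts of $B$ with bounded coefficients. By the induction hypothesis,
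$$\Delta_M(a^*(f)B)=-\Delta_M(Ba^*(f))+o(1).\tag{5.4}$$

Fix $\eta>0$. Suppose first that $f$ lies in the spectral subspace $\{\mathsf h>\eta\}$. Choose a smooth $\zeta$ that equals $0$ on $(-\infty,\eta/2]$ and $1$ on $[\eta,\infty)$, and put $F(E)=\zeta(E)e^{-\alpha_N(E-\nu_M)}$. Then
$$\Phi\,\zeta(\mathsf L)=(1-\Phi)F(\mathsf L).$$
By Lemma 5.2, $\|F'\|_{H^1}$ stays bounded and $F(E)-\zeta(E)e^{-\alpha_NE}\to0$ uniformly. Both statements remain true when $\alpha_N\to\infty$. So (5.1), with $Y=B^*$, and (5.3) give
$$\langle a^*(f)B\rangle_M=\langle Ba^*(e^{-\alpha_N\mathsf h}f)\rangle_{M-1}+o(1).$$
The state $\omega$ satisfies the same identity without error. Combining this with (5.4),
$$\Delta_M(a^*(f)B)=-\Delta_{M-1}(a^*(e^{-\alpha_N\mathsf h}f)B)+o(1).$$
Iterating a fixed number $k$ of times gives $\limsup|\Delta_M(a^*(f)B)|\le Ce^{-k\alpha\eta}$. Since $k$ is arbitrary, the limit is zero.

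If $f$ lies in $\{\mathsf h<-\eta\}$, the mirror argument gives
$$\langle Ba^*(f)\rangle_M=\langle a^*(e^{\alpha_N\mathsf h}f)B\rangle_{M+1}+o(1).$$
We now iterate upward in $M$ and reach the same conclusion.

For a general admissible $f$, it follows that
$$\limsup|\Delta_M(a^*(f)B)|\le C\limsup\|\chi_{[-\eta,\eta]}(\mathsf h)f\|.$$
Letting $\eta\downarrow0$ completes the induction. ∎

## 6. Localization and Fredholm determinants – proof of Theorem 2.2, part 2

From now on we conjugate all one-body operators by the unitary map $f(y)\mapsto L^{-1/2}e^{ip_ex/\hbar}f(x/L)$. The scaled momentum $\xi$ becomes $D$. Since $T_*=2p_e\hbar/L$,
$$\mathsf h=\tau(D)+W(y),\qquad\tau(\xi)=\xi+\epsilon\xi^2,\qquad\epsilon\to0.$$
Let $(\mathsf S_jf)(y)=f(y-y_j)$, and put
$$h_j=D+b_j^{2n+1}y^{2n},\qquad K_j=\varphi_\alpha(h_j).$$

**Lemma 6.1.** *For fixed $f,f'\in L^2(\mathbb R)$, the sequence $\mathsf S_jf$ is admissible, and*
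$$\langle\mathsf S_if',\mathsf S_jf\rangle\to\delta_{ij}\langle f',f\rangle,\qquad\langle\mathsf S_if',\varphi_{\alpha_N}(\mathsf h)\mathsf S_jf\rangle\to\delta_{ij}\langle f',K_jf\rangle.$$
*In Fourier variables, $K_j$ is the kernel of the process $b_j\mathcal A_n^{\alpha b_j}$.*

*Proof.* Multiplication by $\exp\big(i(b_jy)^{2n+1}/(2n+1)\big)$ conjugates $h_j$ to $D$ and preserves $C_c^\infty$. So $C_c^\infty$ is a core for $h_j$, and $h_j$ has no eigenvalues.

By (H3), $\mathsf S_j^*\mathsf h\mathsf S_jf\to h_jf$ on this core. Hence bounded continuous functions of $\mathsf S_j^*\mathsf h\mathsf S_j$ converge strongly to those of $h_j$ [RS, Theorems VIII.20 and VIII.25]. Since $0$ is not an eigenvalue of $h_j$, admissibility follows.

The functions $\varphi_{\alpha_N}$ converge to $\varphi_\alpha$ uniformly outside every neighbourhood of $0$. Thus $\mathsf S_j^*\varphi_{\alpha_N}(\mathsf h)\mathsf S_j\to K_j$ strongly. For $i\ne j$ we have $|y_i-y_j|\to\infty$, so $\mathsf S_j^*\mathsf S_i\to0$ weakly. This proves both limits.

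If $b_j=1$, the normalized generalized eigenfunctions of $h_j$ are
$$(2\pi)^{-1/2}\exp\Big(iEy-\frac{iy^{2n+1}}{2n+1}\Big),\qquad E\in\mathbb R.$$
Their unitary Fourier transforms are $\mathrm{Ai}_n(\xi-E)$. Setting $z=-E$ in the spectral representation of $K_j$ gives (1.3). The substitution $y\mapsto y/b_j$ gives the general case. ∎

The remaining task is to exclude fast particles located far from the wells. Let $\gamma$ be the one-body density matrix of $\Omega_N$, so that $\langle f,\gamma f\rangle=\langle a^*(f)a(f)\rangle_N$ and $0\le\gamma\le1$. Put $P_s=\chi_{(s,\infty)}(D)$ and $t_0=\min(\alpha,1)/4$. For a function $u$, let
$$\|u\|_*=\|u/d\|_{L^2}+\|u'\|_{L^2}+\|u''\|_{L^2}.$$

**Lemma 6.2.** *For every $s\in\mathbb R$ and every bounded real $u\in C^2(\mathbb R)$,*
$$\|P_su\gamma^{1/2}\|_2\le C\big(\|u\|_*+\varepsilon\|u\|_\infty\big)\Theta(s),\qquad\Theta(s)=e^{-t_0s}+\int_0^{t_0}t^{-3/4}e^{-ts}dt.$$

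*Proof.* Since $\gamma$ is trace class, a smooth cutoff reduces the claim to compactly supported $u$.

Work in $\mathfrak K_N$ and put $G_t=\Phi^{1/2}e^{t\mathsf L}$. For $0\le t\le t_0<\alpha_N/2$ we have $\varphi_{\alpha_N}(E)^{1/2}\le e^{-tE}$ for all $E$. So $\|G_t\|\le e^{t\nu_N}\le C$. By (5.1), $\|\gamma^{1/2}f\|=\|G_0a^*(f)\|_N$.

Fix $\xi\in\mathbb R$ and define
$$u_t=ue^{-tW},\qquad f_t=e^{-t\tau(\xi)}e^{i\xi y}u_t.$$
A direct computation gives
$$(\mathsf h+\partial_t)f_t=e^{-t\tau(\xi)}e^{i\xi y}\big(\tau'(\xi)D+\epsilon D^2\big)u_t.$$
Integrate the derivative of $G_ta^*(f_t)$ over $[0,t_0]$ and use (5.2). This yields
$$\|\gamma^{1/2}ue^{i\xi y}\|\le Ce^{-t_0\tau(\xi)}\|u_{t_0}\|+C\int_0^{t_0}e^{-t\tau(\xi)}\Big(|\tau'(\xi)|\,\|u_t'\|+\epsilon\|u_t''\|+\varepsilon\|u_t\|\Big)dt.\tag{6.1}$$

By (H3) and the boundedness of $x^ke^{-x}$ on $[0,\infty)$, we have for $0<t\le t_0$
$$t\big(|W'|+\epsilon|W''|\big)e^{-tW}+t^2W'^2e^{-tW}+e^{-t_0W}\le C/d.$$
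Consequently,
$$\|u_t'\|+\epsilon\|u_t''\|+\|u_{t_0}\|\le C\|u\|_*.$$
Also $\|u_t\|\le Ct^{-1/4}\|u\|_\infty$, because $W+C\ge cd^2$.

Next, $\tau(\xi)\ge\xi$ and $\int\epsilon^2\xi^2e^{-2t\epsilon\xi^2}d\xi\le Ct^{-3/2}$. Hence
$$\|e^{-t\tau}\|_{L^2(s,\infty)}\le t^{-1/2}e^{-ts},\qquad\|\tau'e^{-t\tau}\|_{L^2(s,\infty)}\le Ct^{-3/4}e^{-ts}.$$
Finally,
$$\|P_su\gamma^{1/2}\|_2^2=\frac1{2\pi}\int_s^\infty\|\gamma^{1/2}ue^{i\xi y}\|^2d\xi.$$
The lemma follows from (6.1) and Minkowski's inequality. ∎

Taking $u=1$ gives $\operatorname{tr}(P_s\gamma)\le C\Theta(s)^2$, and $\Theta(s)\to0$ as $s\to+\infty$. By Proposition 5.3 and Lemma 6.1, $\mathsf S_j^*\gamma\mathsf S_j\to K_j$ weakly. Fatou's lemma then shows that $P_sK_jP_s$ is trace class.

*Proof of Theorem 2.2.* Let $g$ be as in Definition 1.1, vanishing on $(-\infty,s]$, and put $G=g(D)$. We must show that
$$\big\langle(1-G)^{\otimes N}\big\rangle_N\longrightarrow\prod_{j=1}^r\det\big(I-G^{1/2}K_jG^{1/2}\big).\tag{6.2}$$

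*Reduction to finite rank.* Fix $\delta>0$, and fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $A\ge1$ put $\zeta_A(y)=\sum_j\zeta((y-y_j)/A)$. For large $N$ the summands have disjoint supports, and $\|1-\zeta_A\|_*\le CA^{-1/2}$.

By Lemma 6.2 we can fix $s'>s$ and $A$ such that, for all large $N$,
$$\|P_{s'}\gamma^{1/2}\|_2\le\delta,\qquad\|P_s(1-\zeta_A)\gamma^{1/2}\|_2\le\delta.$$
The operator $B=G^{1/2}(1-P_{s'})\zeta(y/A)$ is Hilbert-Schmidt and independent of $N$. Translations commute with functions of $D$, so
$$\Big\|G^{1/2}\gamma^{1/2}-\sum_j\mathsf S_jB\mathsf S_j^*\gamma^{1/2}\Big\|_2\le2\delta.$$

Fix an orthonormal basis $(\phi_a)$ of $L^2(\mathbb R)$, and let $\mathsf P_k$ project onto the span of $\phi_1,\dots,\phi_k$. Take $k$ so large that $\|(1-\mathsf P_k)B\|_2\le\delta$. Let $\mathsf P^{(N)}$ project onto the span of the vectors $\mathsf S_j\phi_a$ with $j\le r$ and $a\le k$. Put $G_N=G^{1/2}\mathsf P^{(N)}G^{1/2}$. Then
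$$\operatorname{tr}\big((G-G_N)\gamma\big)=\|(1-\mathsf P^{(N)})G^{1/2}\gamma^{1/2}\|_2^2\le(r+2)^2\delta^2.$$
Since $0\le G_N\le G\le1$, telescoping the tensor product gives
$$0\le(1-G_N)^{\otimes N}-(1-G)^{\otimes N}\le d\Gamma(G-G_N).$$
So replacing $G$ by $G_N$ changes the left side of (6.2) by at most $(r+2)^2\delta^2$.

*The finite rank limit.* By Lemma 6.1, the vectors $\mathsf S_j\phi_a$ are asymptotically orthonormal. Orthonormalizing them, we can write $G_N=\sum_\iota|f_\iota\rangle\langle f_\iota|$, where $\iota=(j,a)$ and $f_\iota=\mathsf S_jG^{1/2}\phi_a+o(1)$ in norm. These sequences are admissible. Moreover,
$$(1-G_N)^{\otimes N}=\sum_{p=0}^{rk}\frac{(-1)^p}{p!}\sum_{\iota_1,\dots,\iota_p}a^*(f_{\iota_1})\cdots a^*(f_{\iota_p})\,a(f_{\iota_p})\cdots a(f_{\iota_1}).$$
This is a polynomial of fixed degree. By Proposition 5.3 and Wick's rule, its expectation equals
$$\det\big[\delta_{\iota\iota'}-\langle f_\iota,\varphi_{\alpha_N}(\mathsf h)f_{\iota'}\rangle\big]_{\iota,\iota'}+o(1).$$
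By Lemma 6.1, this converges to $\prod_j\det(I-\mathsf P_kG^{1/2}K_jG^{1/2}\mathsf P_k)$.

The operators $G^{1/2}K_jG^{1/2}$ are trace class. Letting $k\to\infty$ and then $\delta\downarrow0$ proves (6.2). ∎

## 7. The two scaling regimes – proofs of Theorems 1.2 and 1.4

We may assume $T_N>0$. Indeed, if $T_N=0$, replace it by a positive temperature so small that the state changes by at most $1/N$ in trace norm and $T_*/T\ge N$. It remains to verify (H1)–(H3).

*Proof of Theorem 1.4.* Take $\kappa=\ell=1$, and let $\rho=\rho_\mu$ be given by (1.7). Then $U$ does not depend on $N$, and (H1) and (H2) are immediate.

Near $z_j$, Taylor's formula gives the limit in (H3), together with $W+C\ge cd^{2n}$ and $|W'|+|W''|\le Cd^{2n-1}$. Away from the wells, our assumptions give
$$U-\min U\ge c(1+x^2),\qquad U-\min U\ge c(1+|x|)(|U'|+|U''|).$$
Since $d(x/L)\le C(1+|x|)/L$, the inequalities in (H3) hold there too. Theorem 2.2 now applies. ∎

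*Proof of Corollary 1.5.* The minimizer $\rho$ is even. As $\theta\downarrow0$, it converges uniformly to the free density $\rho^0$, and $\mu$ remains a regular value of $U$.

Write $U=s^m+\theta f(s)$ with $s=x^2$ and $f(x^2)=(e^{-(\cdot)^2}*\rho)(x)$. The derivatives of $f$ are bounded uniformly in $\theta$, and
$$f'(0)\to\int ze^{-z^2}(\rho^0)'(z)\,dz<0.$$
Every positive zero of $\partial_sU=ms^{m-1}+\theta f'(s)$ therefore satisfies $s\asymp\theta^{1/(m-1)}$. At such a zero, $\partial_s^2U>0$. So there is exactly one zero, and $U$ has exactly two minima, which are symmetric and nondegenerate. ∎

*Proof of Theorem 1.2.* Put $\ell=N^{-1/(n+1)}$, so that $\hbar=\ell^{n+1}$. Substitute $x=\ell q$ and multiply (1.2) by $\ell^{2n}$. This gives (2.1) with $\kappa=\ell^{n-1}$ and potential
$$V_N(x)=\ell^{2n}V(x/\ell)=x^{2n}+O\big(\ell(|x|+\ell)^{2n-1}\big).$$
Momenta are multiplied by $\ell^n$. Choose
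$$p_e=\ell^np_{\rm edge},\qquad\mu_0=\ell^{2n}\mu_N,\qquad\rho=\pi^{-1}(\mu_0-V_N)_+^{1/2},$$
and define $\mu$ by $\int\rho_\mu=1$.

Then $\int\rho=1$. Since $\int_0^1\sqrt{1-x^{2n}}\,dx=nI_n/(n+1)$, we have $\mu_0=a_n^2+O(\ell)$. Also $L=\ell(2p_{\rm edge})^{1/(2n+1)}$, so the scalings in Theorems 1.2 and 2.2 agree.

All errors below will be controlled by $\delta:=\ell^{n+1/2}$. Because
$$T_*\asymp\ell^{\,n+\frac12-\frac1{4n+2}},$$
we have $\delta\Lambda^k=o(T_*)$ for every $k$.

*The mean field.* Put
$$u(x):=U(x)-V_N(x)=\ell^n\int v(z)\rho(x-\ell z)\,dz.$$
The density $\rho$ is uniformly Hölder continuous with exponent $\frac12$. Therefore
$$u=\ell^n\hat v(0)\rho+O(\delta),\qquad|u'|+\ell|u''|\le C\ell^{n-1/2}.\tag{7.1}$$
In particular, $U\to x^{2n}$ in $C^1_{\rm loc}$ and $|\mu-\mu_0|\le\|u\|_\infty\le C\ell^n$. This gives (H1).

If $n\ge2$ then $\kappa\to0$, and if $n=1$ then $\hat v\ge0$. Furthermore,
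$$|\rho_\mu-\rho|\le C\ell^n\big(|\mu_0-V_N|+\ell^n\big)^{-1/2},$$
so $\|\rho_\mu-\rho\|_{L^2}^2\le C\ell^{2n}\Lambda$. Both terms in (H2) are thus $O(\ell^{3n}\Lambda^3)$. This is $O(\delta^2\Lambda^3)$, and (H2) holds.

*The position of the edge.* Write $Y=\mu_0-V_N$ and expand the identity $\int(\rho_\mu-\rho)=0$ to first order. The region $|Y|\le C\ell^n$ and the Taylor remainder outside it each contribute $O(\ell^{3n/2})=O(\delta)$. Hence
$$\int_{Y>0}(\mu-\mu_0-u)\,Y^{-1/2}dx=O(\delta).$$
The two real zeros of $Y$ are simple. With $x_0=a_n^{1/n}$, it follows that
$$|\{Y>0\}|=2x_0+O(\ell),\qquad\int_{Y>0}Y^{-1/2}dx=\frac{2x_0I_n}{a_n}+O(\ell).$$
Together with (7.1), this gives
$$\mu-\mu_0=\frac{\ell^n\hat v(0)a_n}{\pi I_n}+O(\delta),\qquad U(0)=\frac{\ell^n\hat v(0)a_n}\pi+O(\delta).$$
Comparing with (1.5), we find
$$p_e^2=\mu-U(0)+O(\delta).\tag{7.2}$$

*The shape of the well.* We have $|\rho(x)-\rho(0)|\le C|V_N(x)-V_N(0)|$ for all $x$. So (7.1), (7.2) and $\ell=o(L)$ imply
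$$W(y)=y^{2n}+o\big((1+|y|)^{2n}\big)\qquad\text{uniformly on }\mathbb R.$$
It remains to prove
$$|U'|+\hbar|U''|\le C(|x|+\ell)^{2n-1}.\tag{7.3}$$
This is clear for $V_N$. For $u$ it follows from (7.1) when $|x|\ge x_0/2$.

For $|x|\le x_0/2$, use the formulas
$$u'(x)=\ell^n\int v(z)\rho'(x-\ell z)\,dz,\qquad u''(x)=\ell^{n-1}\int v'(z)\rho'(x-\ell z)\,dz,$$
where $\rho'$ here denotes the derivative of $\rho$. This derivative is bounded in $L^1$, and it is $O((|x|+\ell)^{2n-1})$ on $|x|\le3x_0/4$. The rapid decay of $v$ and $v'$ then gives (7.3).

After scaling, (7.3) yields $|W'|+\epsilon|W''|\le C(1+|y|)^{2n-1}$. So (H3) holds with $r=1$, $z_1=0$ and $b_1=1$, and Theorem 2.2 gives convergence to $\mathcal A_n^\alpha$. Statement (1.4) follows because $p_{\rm edge}\sim a_nN^{n/(n+1)}$ and $F_n^\alpha$ is continuous. ∎

## Appendix A. Four standard facts

**(F1)** *Let $A,B$ be self-adjoint operators whose resolvents differ by rank at most two, and let $F\in C_c^\infty(\mathbb R)$. Then $\|F(A)-F(B)\|_1\le C_F$, where $C_F$ depends only on $F$.*

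Indeed, the Helffer-Sjöstrand formula [DS, Chapter 8] represents $F(A)$ as an integral of $(A-z)^{-1}$ against a compactly supported function that is $O(|\operatorname{Im}z|)$. The resolvent difference has trace norm at most $4/|\operatorname{Im}z|$.

**(F2)** *If a finite sum of independent Bernoulli variables has integer mean, then the mean is a most likely value* [Da].

This extends to $\sum_l\mathsf n_l$ in the state $\Omega'$. Keep the first $k$ levels, adjust $\mu'$ so that the mean is again $M$, and let $k\to\infty$.

**(F3)** *Let $\gamma'=\sum_lt_l|\psi_l\rangle\langle\psi_l|$ be trace class, with $0\le t_l\le1$. Occupy the levels independently with probabilities $t_l$, and sample positions from the resulting Slater determinant. The positions form the determinantal process with kernel $\gamma'$. The number of points in $I$ is distributed as a sum of independent Bernoulli variables, whose means are the eigenvalues of $\chi_I\gamma'\chi_I$* [HKPV].

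**(F4)** *Let $\Omega,\Omega'$ be states, and let $A\ge0$ commute with $\Omega'$. Then*
$$\operatorname{tr}(\Omega A)\le\mathcal S(\Omega|\Omega')+\ln\operatorname{tr}(\Omega'e^A).$$

This is the nonnegativity of the relative entropy of $\Omega$ with respect to $\Omega'e^A/\operatorname{tr}(\Omega'e^A)$.
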